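\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.7cm,right=2.7cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\renewcommand\qedsymbol{$\blacksquare$}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vol}{\mathrm{vol}}

\title[Levin's conjecture on IHS manifolds]{Levin's conjecture on integral points for irreducible holomorphic symplectic manifolds}
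\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a projective irreducible holomorphic symplectic manifold. We prove that the complement of $\dim X+2$ big divisors in general position on $X$ is quasi-hyperbolic, both for integral points and for entire curves. This is the number conjectured by Levin. Without a proportionality assumption on the divisors, the best bound known was $2\dim X$, obtained by Autissier for ample divisors. We also show that the total defect along ample divisors in general position is smaller than $\dim X+2$, and we treat divisors of positive Iitaka dimension, singular symplectic varieties and symmetric powers of surfaces.
\end{abstract}

\maketitle

\paragraph{\textbf{Conventions}} The letter $k$ denotes a number field contained in $\C$. Varieties are geometrically integral and are defined over $k$ or over $\C$. Geometric notions refer to the associated complex variety. Divisors are Cartier.

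\section{Introduction}
A basic principle of Diophantine geometry is that few integral points survive when enough positive divisors are removed from a projective variety. On a curve three points suffice, by Siegel's theorem, and Picard's theorem says the same for entire curves. In higher dimension one has to allow an exceptional subvariety. Let $Y$ be a projective variety of dimension $d$ and $D$ an effective divisor on it.

$\bullet$ $Y\setminus D$ is \emph{Brody quasi-hyperbolic} if some proper closed subset $Z\subset Y$ contains the image of every non-constant holomorphic map $\C\to Y\setminus D$.

$\bullet$ For $Y$ and $D$ defined over $k$, $Y\setminus D$ is \emph{arithmetically quasi-hyperbolic} if there is a proper closed subset $Z\subset Y$ with the following property. For every finite extension $k'/k$, every finite set $S$ of places of $k'$ containing the archimedean ones, and every set $R\subset Y(k')$ of $(D,S)$-integral points, $R\setminus Z$ is finite.
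\vspace{0.2cm}

We say that $Y\setminus D$ is \emph{quasi-hyperbolic} if it has the first property, and also the second whenever the data are defined over a number field. Effective divisors $D_1,\dots,D_r$ are \emph{in general position} if any $j$ of them intersect in codimension at least $j$. In particular, no $d+1$ of them have a common point. The following is part of \cite[Conjectures 5.3 and 5.4]{Lev09}; we use the formulation of \cite[Conjecture 1.2(a)]{HL}.

\begin{conj}[Levin]
Let $D_1,\dots,D_r$ be ample effective divisors in general position on a projective variety $Y$ of dimension $d$. If $r\geq d+2$, then $Y\setminus\bigcup_iD_i$ is quasi-hyperbolic.
\end{conj}

For surfaces the conjecture was proved by Levin \cite[Theorem 11.5]{Lev09}, following Corvaja and Zannier \cite{CZ}. It is also known for numerically proportional divisors, by the work of Evertse-Ferretti \cite{EF}, Ru \cite{Ru} and Levin \cite{Lev14}. For arbitrary ample divisors on a smooth variety of dimension $d\geq3$, the results of \cite{Lev09}, \cite{Aut09} and \cite{CLZ} were improved by Autissier \cite[Th\'eor\`eme 1.3]{Aut11}, who obtained quasi-hyperbolicity for
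\[
r\geq 2d.
\]
To our knowledge this is still the best bound. A different approach, through semiabelian varieties, is due to Vojta \cite{Voj96} and Noguchi-Winkelmann \cite{NW}. When $H^1(Y,\mathscr{O}_Y)=0$ it needs $d+\rho+1$ components, where $\rho$ is the rank of their span in the N\'eron-Severi group, and it gives non-density but not a uniform exceptional set (see \cite[Section 1]{HL}).
\vspace{0.2cm}

In this paper we prove the conjecture for irreducible holomorphic symplectic (IHS) manifolds. These are the simply connected compact K\"ahler manifolds $X$ whose holomorphic $2$-forms are the multiples of a single symplectic form. Examples are the Hilbert schemes of points on K3 surfaces and the varieties of lines on smooth cubic fourfolds; see \cite{GHJ} for the general theory. Write $\dim X=2n$ and suppose that $X$ is projective. The space $H^2(X,\R)$ carries the Beauville-Bogomolov-Fujiki quadratic form $q_X$, of which we need three properties.

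$\bullet$ There is a constant $c_X>0$ such that $\alpha^{2n}=c_Xq_X(\alpha)^n$ for all $\alpha$ (the \emph{Fujiki relation}, \cite[Proposition 23.14]{GHJ}).

$\bullet$ On $N^1(X)_{\R}$ the form $q_X$ has signature $(1,\rho(X)-1)$, and it is positive on ample classes.

$\bullet$ Two distinct prime divisors pair non-negatively (\cite[Proposition 4.2]{Bou}).
\vspace{0.2cm}

Our main result makes no assumption on the deformation type or on the Picard number, and the divisors need only be big.

\begin{maintheorem}\label{thm:1}
Let $X$ be a projective IHS manifold of dimension $2n$, and let $D_1,\dots,D_r$ be big effective divisors in general position on $X$. If $r\geq 2n+2$, then $X\setminus\bigcup_iD_i$ is quasi-hyperbolic.
\end{maintheorem}

There is a quantitative version, in the style of the theorems of Schmidt and Cartan. Below $m_S$, $h_D$ and $\delta_f$ denote the proximity function, the height and the Nevanlinna defect (see Subsection \ref{heights}). For proportional ample divisors on a variety of dimension $d$, inequalities of this kind hold with constant $d+1+\varepsilon$ (\cite{EF}, \cite{Ru}, \cite{Lev14}). For non-proportional ones, the constant given by Autissier's estimates is $2d$ (see \cite{RV}).

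\begin{maintheorem}\label{thm:2}
Let $X$ be a projective IHS manifold of dimension $2n$, and let $D_1,\dots,D_r$ be ample effective divisors in general position on $X$. There are a real number $\gamma<2n+2$ and a proper closed subset $Z\subset X$ such that the following hold.
\begin{enumerate}
\item If the data are defined over $k$, then for every $k'$ and $S$ as above, all but finitely many points $x\in X(k')\setminus Z$ satisfy
\[
\sum_{i=1}^r\frac{m_S(D_i,x)}{h_{D_i}(x)}\leq\gamma.
\]
\item Every non-constant holomorphic map $f\colon\C\to X$ with $f(\C)\not\subset Z$ satisfies $\sum_i\delta_f(D_i)\leq\gamma$.
\end{enumerate}
\end{maintheorem}

Levin's Main Siegel-type and Picard-type Conjectures \cite[Conjectures 5.1A and 5.1B]{Lev09} deal with divisors of any positive Iitaka dimension $\kappa$. For divisors in general position on an IHS manifold we prove them in full.

\begin{maintheorem}\label{thm:3}
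Let $X$ be a projective IHS manifold of dimension $2n$. Let $D_1,\dots,D_r$ be effective divisors in general position on $X$ with $\kappa(D_i)\geq\kappa_0>0$, at most $m$ of which pass through any point, and put $D=\sum_iD_i$. Suppose that
\[
r>m+\frac{m}{\kappa_0}\qquad\text{or}\qquad r\geq 2n+3.
\]
Then no entire curve in $X\setminus D$ is Zariski dense. If the data are defined over $k$, no set of $(D,S)$-integral points in $X(k)$ is Zariski dense.
\end{maintheorem}

The proofs rest on the inequality of Ru and Vojta \cite{RV}, whose coefficients are the integrals
\[
\beta(L,D)=\int_0^\infty\frac{\vol(L-tD)}{\vol(L)}\,dt.
\]
For ample divisors on an arbitrary variety, the Morse inequality bounds $\vol(L-tD)$ from below by a linear function of $t$. This gives $\beta(L,D)\geq L^d/(2d\,L^{d-1}\cdot D)$, and explains the number $2d$. On an IHS manifold, Boucksom's divisorial Zariski decomposition \cite{Bou} bounds the $n$-th root of the volume from below by the quadratic form $q_X$, as if $X$ were a surface. Integrating the $n$-th power of this bound replaces $2d$ with $d+2$. The same argument applies to two other classes of varieties.

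\begin{maintheorem}\label{thm:4}
Let $r\geq 2n+2$.
\begin{enumerate}
\item The complement of $r$ ample effective divisors in general position on a projective primitive symplectic variety of dimension $2n$ is quasi-hyperbolic.
\item Let $C_1,\dots,C_r$ be big effective divisors in general position on any smooth projective surface $\Sigma$. Then the $n$-th symmetric power of $\Sigma\setminus\bigcup_iC_i$ is quasi-hyperbolic.
\end{enumerate}
\end{maintheorem}

\begin{rmk}
By Theorem \ref{thm:4}(2), the Galois orbits of the integral points of degree $n$ on $\Sigma\setminus\bigcup_iC_i$ are not Zariski dense in the symmetric power. The number $2n+2$ is the one which appears for surfaces in Levin's General Siegel-type Conjecture \cite[Section 5]{Lev09}. That conjecture asks for non-density in $\Sigma$ itself, which we do not prove.
\end{rmk}

Levin's conjecture for arbitrary varieties remains open, and our estimate for $\beta$ already fails on a product of two K3 surfaces (Example \ref{ex:product}). We do not address the companion conjecture that $2d+1$ ample divisors leave an empty exceptional set. Finally, since $K_X$ is trivial, the Lang-Vojta conjecture predicts that a single big normal crossings divisor should suffice in Theorem \ref{thm:1}. The number $2n+2$ is, however, the smallest one which the Ru-Vojta inequality on $X$ can reach (Example \ref{ex:limit}).

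\section*{Organisation of the paper}
\begin{enumerate}
\item Section 2 contains the results on heights and on Zariski decompositions that we use.
\item Section 3 gives the lower bound for the constants $\beta(L,D)$.
\item In Section 4 we choose the divisor $L$ and prove Theorems \ref{thm:1} and \ref{thm:2}.
\item Section 5 deals with divisors which are not big, and contains the proof of Theorem \ref{thm:3}.
\item Section 6 is devoted to Theorem \ref{thm:4}.
\item Section 7 tests the estimates on examples.
\end{enumerate}

\section{Preliminaries}
In what follows $Y$ is a normal projective variety, and $X$ is a projective IHS manifold of dimension $2n$. We use the same letter for a divisor and for its numerical class. The volume is a continuous function on $N^1(Y)_{\R}$, and it is positive exactly on the big cone (see \cite[Section 2.2]{Laz}).

\subsection{Heights and entire curves}\label{heights}
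For a $\Q$-divisor $D$ defined over $k$, we denote by $h_D$ an absolute logarithmic height. If $D$ is effective, we fix non-negative local Weil functions $\lambda_{D,v}$ and set $m_S(D,x)=\sum_{v\in S}\lambda_{D,v}(x)$. For an entire curve $f\colon\C\to Y$ not contained in $D$, the corresponding objects are the characteristic function $T_f(t,D)$ and the proximity function $m_f(t,D)\geq0$, where $t\geq1$ is the radius. For $D$ ample, the defect is
\[
\delta_f(D)=\liminf_{t\to\infty}\frac{m_f(t,D)}{T_f(t,D)}.
\]
We will use the following standard facts (see \cite{Voj87}).
\begin{enumerate}
\item[(H1)] If $D$ is effective, $h_D$ is bounded below outside $D$, and $T_f(t,D)$ is bounded below when $f(\C)\not\subset D$.
\item[(H2)] Let $D'$ be an effective divisor supported in $D$. On a set of $(D,S)$-integral points we have $m_S(D',x)=h_{D'}(x)+O(1)$. If $f$ avoids $D$, then $m_f(t,D')=T_f(t,D')+O(1)$.
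\item[(H3)] Let $B$ be a big $\Q$-divisor. There is a proper closed subset $Z_B\subset Y$ such that, for every $k'$, any subset of $Y(k')\setminus Z_B$ on which $h_B$ is bounded above is finite. Moreover, $T_f(t,B)\to\infty$ for every non-constant $f$ with $f(\C)\not\subset Z_B$.
\end{enumerate}
For (H3), one writes $B$ as the sum of an ample and an effective $\Q$-divisor and uses Northcott's theorem. Note that our arithmetic statements can be checked after a finite extension of $k$, since $Z$ may be replaced with the union of its conjugates.

\subsection{The Ru-Vojta inequality}
For a big divisor $L$ and a non-zero effective divisor $D$ on $Y$, set
\begin{equation}\label{beta}
\beta(L,D)=\lim_{N\to\infty}\frac{\sum_{j\geq1}h^0(Y,NL-jD)}{N\,h^0(Y,NL)}=\int_0^\infty\frac{\vol(L-tD)}{\vol(L)}\,dt.
\end{equation}
The second equality follows by comparison with Riemann sums, because $h^0(Y,NL-jD)$ is non-increasing in $j$ and vanishes when $j/N$ is large. The integral is homogeneous of degree $1$ in $L$, so it defines $\beta(L,D)$ for big $\Q$-divisors $L$ as well.

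Effective divisors \emph{intersect properly} if, at every point, the local equations of those passing through it form a regular sequence. On a Cohen-Macaulay variety this is equivalent to general position.

\begin{thm}[Ru-Vojta]\label{RV}
Let $D_1,\dots,D_r$ be non-zero effective divisors intersecting properly on $Y$, let $L$ be a big $\Q$-divisor, and let $\varepsilon>0$. There is a proper closed subset $Z\subset Y$ such that the following hold.
\begin{enumerate}
\item If the data are defined over $k$, then for every $k'$ and $S$, all but finitely many $x\in Y(k')\setminus Z$ satisfy
\[
\sum_i\beta(L,D_i)\,m_S(D_i,x)\leq(1+\varepsilon)h_L(x).
\]
\item If $f\colon\C\to Y$ is non-constant and $f(\C)\not\subset Z$, then for all $t$ outside a set of finite Lebesgue measure
\[
\sum_i\beta(L,D_i)\,m_f(t,D_i)\leq(1+\varepsilon)T_f(t,L).
\]
\end{enumerate}
\end{thm}

This is the General Theorem of \cite{RV}, whose proof uses the filtrations of \cite{Aut11}. The independence of $Z$ from $k'$, $S$ and $f$ comes from Vojta's refinements of the theorems of Schmidt and Cartan. See the remarks in \cite[Section 2]{RV}, and \cite[Theorem 3.4 and Section 7]{RTW}.

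\subsection{Divisorial Zariski decompositions}
We denote by $\cM_X$ the convex cone of pseudo-effective classes $\alpha\in N^1(X)_{\R}$ such that $q_X(\alpha,E)\geq0$ for all prime divisors $E$. It is the closure of the movable cone, and it contains the ample classes.

\begin{thm}[{\cite[Theorem 4.8 and Proposition 4.12]{Bou}}]\label{Zariski}
A pseudo-effective $\R$-divisor $D$ on $X$ has a unique decomposition $D=P(D)+N(D)$ such that
\begin{enumerate}
\item $P(D)\in\cM_X$ and $N(D)$ is effective,
\item the Gram matrix of the components of $N(D)$ is negative definite,
\item $q_X(P(D),E)=0$ for each component $E$ of $N(D)$.
\end{enumerate}
Moreover, $\vol(D)=c_Xq_X(P(D))^n$.
\end{thm}

By uniqueness, $N(D)$ depends only on the class of $D$. The next lemma is well known, and we include a proof for convenience.

\begin{lem}\label{positivepart}
Let $D$ be an effective divisor on $X$ with $\kappa(D)>0$. Then $P=P(D)$ is a non-zero effective $\Q$-divisor with $P\leq D$. If $q_X(P)>0$, then $D$ is big. Otherwise $q_X(P)=0$ and $\kappa(D)\leq n$.
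\end{lem}
\begin{proof}
The coefficients of $N=N(D)$ solve the invertible rational system $q_X(N,E)=q_X(D,E)$, where $E$ runs over the components of $N$. So $P$ is a $\Q$-divisor. Write $P=A-B$, with $A$ and $B$ effective and without common components. Then $B\leq N$, hence $0=q_X(P,B)\geq-q_X(B)$. By negative definiteness $B=0$, that is, $N\leq D$.

The same argument shows that every member of $|jD|$ contains $jN$. Therefore $\kappa(P)=\kappa(D)$, and $P\neq0$. The class $P$ pairs non-negatively with effective divisors, so $q_X(P)\geq0$, and by Theorem \ref{Zariski} the inequality is strict exactly when $D$ is big.

Suppose that $q_X(P)=0$ and put $\kappa=\kappa(P)$. Choose $j$ such that $|jP|$ has image of dimension $\kappa$. Let $\mu\colon X'\to X$ resolve this linear system, let $M$ be the free part on $X'$, and let $H$ be ample on $X$. For $\varepsilon>0$ the class $jP+\varepsilon H$ lies in $\cM_X$, so it is its own positive part, and
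\[
c_X\left(2j\varepsilon\, q_X(P,H)+\varepsilon^2q_X(H)\right)^n=\vol(jP+\varepsilon H)\geq(M+\varepsilon\mu^*H)^{2n}\geq\varepsilon^{2n-\kappa}M^\kappa\cdot(\mu^*H)^{2n-\kappa}.
\]
The last intersection number is positive. Letting $\varepsilon\to0$ we get $\kappa\leq n$.
\end{proof}

\section{Integrating volumes along a ray}
In this section we isolate the property of the volume function that we need, and we deduce from it a lower bound for $\beta(L,D)$.

\begin{defn}
Let $Y$ have dimension $2n$. A \emph{Lorentzian structure} on $Y$ consists of a subspace $V\subset N^1(Y)_{\R}$, a quadratic form $q$ on $V$ of signature $(1,\dim V-1)$, a connected component $\cC$ of $\{q>0\}$, a convex cone $\cM\subset\overline{\cC}$ and a constant $c>0$, such that
\begin{enumerate}
\item[(L1)] $\vol(\alpha)\geq c\,q(\alpha)^n$ for all $\alpha\in\cC$,
\item[(L2)] $\vol(\alpha)=c\,q(\alpha)^n$ for all $\alpha\in\cM\cap\cC$.
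\end{enumerate}
\end{defn}

By (L1), all classes in $\cC$ are big. An \emph{isotropic ray} is a ray of $\overline{\cC}$ on which $q$ vanishes. Non-zero classes $\alpha,\alpha'\in\overline{\cC}$ satisfy the reverse Cauchy-Schwarz inequality
\begin{equation}\label{CS}
q(\alpha,\alpha')\geq\sqrt{q(\alpha)q(\alpha')},
\end{equation}
and $q(\alpha,\alpha')>0$ unless they lie on the same isotropic ray.

\begin{prop}\label{IHS}
Let $\cC_X\subset N^1(X)_{\R}$ be the component of $\{q_X>0\}$ containing the ample classes. Then $(N^1(X)_{\R},q_X,\cC_X,\cM_X,c_X)$ is a Lorentzian structure on $X$.
\end{prop}
\begin{proof}
A class $\alpha\in\cM_X$ pairs non-negatively with all pseudo-effective classes, in particular with itself and with an ample class $H$. Thus $\cM_X\subset\overline{\cC_X}$. Since $P(\alpha)=\alpha$, Theorem \ref{Zariski} gives (L2).

For any pseudo-effective class $\alpha$ we have
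\[
q_X(\alpha)=q_X(P(\alpha))+q_X(N(\alpha))\leq q_X(P(\alpha)).
\]
Hence (L1) holds for the big classes of $\cC_X$, and it remains to see that every $\alpha\in\cC_X$ is big. The segment from $H$ to $\alpha$ lies in $\cC_X$, so $q_X\geq\delta$ on it for some $\delta>0$. On this segment the big classes form an open set containing $H$, which coincides with the closed set $\{\vol\geq c_X\delta^n\}$. So the whole segment is big.
\end{proof}

For $0\leq\theta\leq1$, let $u_\theta=1/(1+\sqrt{1-\theta})$ be the smallest positive root of $1-2u+\theta u^2$, and set
\[
\varphi(\theta)=\int_0^{u_\theta}(1-2u+\theta u^2)^n\,du.
\]
Both the integrand and $u_\theta$ increase with $\theta$. So $\varphi$ is continuous and strictly increasing, with
\begin{equation}\label{phi}
\varphi(0)=\frac1{2n+2},\qquad\varphi(1)=\frac1{2n+1}.
\end{equation}
Given a Lorentzian structure, for $\lambda\in\cC$ and $\alpha\in\overline{\cC}\setminus\{0\}$ we define
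\[
\theta(\lambda,\alpha)=\frac{q(\lambda)q(\alpha)}{q(\lambda,\alpha)^2},\qquad b(\lambda,\alpha)=\varphi(\theta(\lambda,\alpha))\,\frac{q(\lambda)}{q(\lambda,\alpha)}.
\]
By (\ref{CS}) we have $0\leq\theta(\lambda,\alpha)\leq1$. The function $b(\lambda,\alpha)$ is positive and continuous in $\lambda$.

\begin{prop}\label{estimate}
Let $Y$ carry a Lorentzian structure. Let $L$ be a $\Q$-divisor with class in $\cM\cap\cC$, and $D$ an effective divisor with class in $\overline{\cC}\setminus\{0\}$. Then
\[
\beta(L,D)\geq b(L,D)\geq\frac1{2n+2}\cdot\frac{q(L)}{q(L,D)},
\]
and the second inequality is strict when $q(D)>0$.
\end{prop}
\begin{proof}
Put $a=q(L,D)/q(L)$ and $\theta=\theta(L,D)$. Then
\[
q(L-tD)=q(L)\left(1-2at+\theta(at)^2\right).
\]
This is positive for $0\leq t<u_\theta/a$, so for these values $L-tD$ stays in $\cC$. Applying (L1) to $L-tD$ and (L2) to $L$ in (\ref{beta}), we obtain
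\[
\beta(L,D)\geq\int_0^{u_\theta/a}\left(1-2at+\theta(at)^2\right)^ndt=\frac{\varphi(\theta)}{a}=b(L,D).
\]
The other assertions follow from (\ref{phi}) and the monotonicity of $\varphi$.
\end{proof}

\begin{rmk}
For a prime divisor $E$ on $X$, the function $t\mapsto q_X(P(L-tE))$ was studied by Denisi. By \cite[Theorem 1]{Den}, for $L\in\cM_X\cap\cC_X$ it is twice the area of the part of the polygon $\Delta_E^{\mathrm{num}}(L)$ lying to the right of the abscissa $t$. Thus $\beta(L,E)$ is determined by this polygon. When $q_X(E)\geq0$, the number $b(L,E)$ is the value given by a trapezium of the same area, which is a rectangle for $\theta=0$ and a triangle for $\theta=1$.
\end{rmk}

\section{Balancing the divisors}
We now choose the divisor $L$ to which Theorem \ref{RV} is applied. For equal weights and ample classes, the following lemma gives the equidegree condition of Levin \cite[Lemma 9.7]{Lev09} (see also \cite{CZ} and \cite{Aut09}). We need arbitrary weights and isotropic classes, so we construct $L$ as a barycentre in hyperbolic space, in the manner of Douady and Earle \cite{DE}.

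\begin{defn}
Let $\alpha_1,\dots,\alpha_r\in\overline{\cC}\setminus\{0\}$. Positive real numbers $w_1,\dots,w_r$, with sum $w$, are \emph{admissible weights} if $\sum_{\alpha_i\in\ell}w_i<w/2$ for every isotropic ray $\ell$.
\end{defn}

If all the $\alpha_i$ lie in $\cC$, any positive weights are admissible.

\begin{lem}\label{barycentre}
For admissible weights there is a class $\lambda\in\cC$ such that
\[
q(\lambda)=1\qquad\text{and}\qquad w\lambda=\sum_{i=1}^r\frac{w_i}{q(\lambda,\alpha_i)}\,\alpha_i.
\]
\end{lem}
\begin{proof}
On the hyperboloid $\mathcal H=\{\lambda\in\cC\;|\;q(\lambda)=1\}$, consider the function
\[
\Phi(\lambda)=\sum_iw_i\log q(\lambda,\alpha_i).
\]
We claim that $\Phi(\lambda)\to+\infty$ as $\lambda$ leaves every compact subset of $\mathcal H$. Fix $h\in\mathcal H$, and let $\lambda_j\in\mathcal H$ be a sequence with $T_j=q(\lambda_j,h)\to\infty$. The slice $\{q(-,h)=1\}$ of $\overline{\cC}$ is compact. So it suffices to treat the case in which $\lambda_j/T_j$ converges to a non-zero class $\xi$, which is necessarily isotropic.

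If $\alpha_i$ is not on the ray of $\xi$, then $q(\xi,\alpha_i)>0$, and $\log q(\lambda_j,\alpha_i)=\log T_j+O(1)$. For the other indices, observe that $2T_j\lambda_j-h$ has square $1$ and pairs positively with $\lambda_j$, so it lies in $\cC$. Pairing it with $\alpha_i$ gives $q(\lambda_j,\alpha_i)\geq q(h,\alpha_i)/(2T_j)$. If $w'$ is the total weight on the ray of $\xi$, we get
\[
\Phi(\lambda_j)\geq(w-2w')\log T_j+O(1).
\]
As $w'<w/2$, the claim follows.

Therefore $\Phi$ attains its minimum at some $\lambda\in\mathcal H$. The vanishing of its differential means that $\sum_iw_i\alpha_i/q(\lambda,\alpha_i)$ is orthogonal to $\lambda^\perp$, and hence is a multiple of $\lambda$. Pairing with $\lambda$ shows that the multiple is $w$.
\end{proof}

All our theorems will be deduced from the next proposition.

\begin{prop}\label{main}
Let $Y$ be a variety of dimension $2n$ with a Lorentzian structure. Let $D_1,\dots,D_r$ be effective divisors intersecting properly, with classes in $\cM\setminus\{0\}$, and let $w_1,\dots,w_r$ be admissible weights with sum $w$. Assume that either $w>2n+2$, or $w=2n+2$ and $q(D_i)>0$ for some $i$. Then there are $0<\eta<1$ and a proper closed subset $Z\subset Y$ such that, for every real constant $C$, the following hold.
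\begin{enumerate}
\item If the data are defined over $k$, then for every $k'$ and $S$ only finitely many $x\in Y(k')\setminus Z$ satisfy
\[
m_S(D_i,x)\geq(1-\eta)w_ih_{D_i}(x)-C\quad\text{for all }i.
\]
\item If $f\colon\C\to Y$ is non-constant and $f(\C)\not\subset Z$, then the set of $t$ such that
\[
m_f(t,D_i)\geq(1-\eta)w_iT_f(t,D_i)-C\quad\text{for all }i
\]
has finite measure.
\end{enumerate}
In particular, if the hypotheses hold with $w_1=\dots=w_r=1$, then $Y\setminus\bigcup_iD_i$ is quasi-hyperbolic.
\end{prop}
\begin{proof}
Let $\lambda$ be the class given by Lemma \ref{barycentre}. Then $\lambda=\sum_ia_iD_i$, where $a_i=w_i/(w\,q(\lambda,D_i))>0$. Put $\theta_i=\theta(\lambda,D_i)$. Since $q(\lambda)=1$, we have $w_ib(\lambda,D_i)=w\varphi(\theta_i)a_i$, and so
\begin{equation}\label{surplus}
\sum_iw_ib(\lambda,D_i)D_i-\lambda=\sum_i\left(w\varphi(\theta_i)-1\right)a_iD_i.
\end{equation}
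By (\ref{phi}), the coefficients on the right are non-negative. If $w>2n+2$ they are all positive, so that (\ref{surplus}) is the sum of an effective class and a positive multiple of $\lambda$. If $q(D_i)>0$, then $D_i$ is big, and its coefficient is positive because $\theta_i>0$. In both cases the class (\ref{surplus}) is big.

Choose positive rational numbers $a_i'$ close to the $a_i$, and set $L=\sum_ia_i'D_i$. Its class lies in $\cM\cap\cC$. Since $b$ is continuous and the big cone is open, we may assume that $\sum_iw_ib(L,D_i)D_i-L$ is big. By openness again, there are $0<\eta<1$ and positive rational numbers $\varepsilon$ and $c_i\leq(1-\eta)w_ib(L,D_i)$ such that
\[
B=\sum_ic_iD_i-(1+\varepsilon)L
\]
is big. Proposition \ref{estimate} gives $c_i\leq(1-\eta)w_i\beta(L,D_i)$. Let $Z$ be the union of the supports of the $D_i$, of the set $Z_B$ in (H3), and of the exceptional set which Theorem \ref{RV} attaches to $L$ and $\varepsilon$.

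Let $x\in Y(k')\setminus Z$ satisfy the inequalities in (1). By (H1) and Theorem \ref{RV}, with finitely many exceptions we have
\[
\sum_ic_ih_{D_i}(x)\leq\sum_i\beta(L,D_i)\,m_S(D_i,x)+O(1)\leq(1+\varepsilon)h_L(x)+O(1).
\]
Thus $h_B(x)$ is bounded above, and (1) follows from (H3). In the same way, outside a set of finite measure $T_f(t,B)$ is bounded above on the set of $t$ considered in (2). As $T_f(t,B)\to\infty$, this proves (2). The last assertion follows from (1), (2), (H1) and (H2).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
In the arithmetic case, we extend $k$ so that all the components of the $D_i$ are defined over it. Let $P_i$ be a positive multiple of $P(D_i)$ with integer coefficients. By Lemma \ref{positivepart}, $P_i$ is effective, it is supported in $D_i$, and $q_X(P_i)>0$. The $P_i$ are then in general position on the smooth variety $X$, so they intersect properly. By Propositions \ref{IHS} and \ref{main}, with all weights equal to $1$, the complement of $\bigcup_iP_i$ is quasi-hyperbolic. Hence so is the complement of $\bigcup_iD_i$.
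\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
Consider the simplex $\Pi=\{\mathbf w\in\R_{\geq0}^r\;|\;\sum_iw_i=2n+2\}$. For $\mathbf w\in\Pi$, we apply Proposition \ref{main} to the divisors $D_i$ with $w_i>0$, and obtain $\eta_{\mathbf w}$ and $Z_{\mathbf w}$. The set
\[
U_{\mathbf w}=\{\mathbf u\in\R^r_{\geq0}\;|\;u_i>(1-\eta_{\mathbf w})w_i\text{ whenever }w_i>0\}
\]
is an open neighbourhood of $\mathbf w$ in $\R_{\geq0}^r$. Finitely many of these sets cover $\Pi$. Let $U$ be their union, and let $Z$ be the union of the corresponding $Z_{\mathbf w}$ and of the supports of all the $D_i$. By compactness, $U$ contains $\frac{\gamma}{2n+2}\Pi$ for some $0<\gamma<2n+2$. Since $U$ is stable under multiplication by scalars $\geq1$, it contains every $\mathbf u\in\R_{\geq0}^r$ with $\sum_iu_i\geq\gamma$.

The $D_i$ are ample, so the heights $h_{D_i}(x)$ are positive for all but finitely many $x\in X(k')$. By Proposition \ref{main}(1), the vector $(m_S(D_i,x)/h_{D_i}(x))_i$ lies in $U$ for only finitely many $x\in X(k')\setminus Z$. This proves (1). Similarly, Proposition \ref{main}(2) gives $\sum_im_f(t,D_i)/T_f(t,D_i)<\gamma$ for all $t$ outside a set of finite measure. Taking lower limits we obtain (2).
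\end{proof}

\section{Divisors of positive Iitaka dimension}
Here we prove Theorem \ref{thm:3}. The positive parts may now be isotropic, and the weights fail to be admissible when too many of them are proportional. In that case we use the classical argument with units.

\begin{lem}\label{units}
Let $P_0,\dots,P_{n+1}$ be non-zero effective divisors on $X$, pairwise without common components, whose classes lie on one isotropic ray of $\cM_X$. Then $X\setminus\bigcup_iP_i$ contains no Zariski dense entire curve. If the data are defined over $k$, it contains no Zariski dense set of $k$-rational integral points.
\end{lem}
\begin{proof}
As $H^1(X,\mathscr O_X)=0$, after taking multiples we may assume that the $P_i$ are linearly equivalent. For $1\leq i\leq n+1$, let $g_i$ be a rational function with divisor $P_i-P_0$. These functions define a morphism
\[
g\colon X\setminus\textstyle\bigcup_iP_i\longrightarrow\mathbf G_m^{n+1}.
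\]
Let $W$ be the closure of its image. Since $g$ is given by a subsystem of $|P_0|$, Lemma \ref{positivepart} yields $\dim W\leq\kappa(P_0)\leq n$.

The map $g$ sends a set of integral points into a finitely generated subgroup of the torus. If such a set is dense, $W$ is a translate of a subtorus, by Laurent's theorem \cite{Lau}. The same holds if there is a dense entire curve, because the Zariski closure of an entire curve in a torus is a translate of a subtorus \cite{Nog}. In either case some monomial $\prod_ig_i^{e_i}$, with the $e_i$ not all zero, is constant. Then $\sum_ie_i(P_i-P_0)=0$ as a divisor. This is impossible, since the $P_i$ are non-zero and have no common components.
\end{proof}

\begin{lem}\label{meet}
Let $P_1,\dots,P_j$ be non-zero effective divisors with classes in $\cM_X$, where $j\leq2n$. If no isotropic ray contains more than $n$ of them, they have a common point.
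\end{lem}
\begin{proof}
Add $2n-j$ ample classes, and order the resulting list $\alpha_1,\dots,\alpha_{2n}$ so that classes on the same isotropic ray are consecutive. By the polarised Fujiki relation, the intersection number $\alpha_1\cdots\alpha_{2n}$ is a positive multiple of the sum, over all partitions of the list into pairs, of the products of the values of $q_X$ on the pairs. By (\ref{CS}) every term is non-negative. The classes $\alpha_i$ and $\alpha_{i+n}$ never lie on the same isotropic ray, so the term $\prod_{i=1}^nq_X(\alpha_i,\alpha_{i+n})$ is positive. Hence $\alpha_1\cdots\alpha_{2n}>0$, and the supports of the $P_i$ must meet.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:3}}]
As in the proof of Theorem \ref{thm:1}, let $P_i$ be a positive multiple of $P(D_i)$ with integer coefficients, extending $k$ if necessary. By Lemma \ref{positivepart}, the $P_i$ are non-zero effective divisors in general position, and $P_i$ is supported in $D_i$. Let $s$ be the largest number of them lying on one isotropic ray.

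If $s\geq n+2$, we conclude by Lemma \ref{units}. So assume that $s\leq n+1$. If $r\geq2n+3$, then $s<r/2$, the weights $w_i=1$ are admissible, and Proposition \ref{main} applies. If $s=0$ and $r=2n+2$, Theorem \ref{thm:1} applies. It remains to show that $r>m+m/\kappa_0$ puts us in one of these two cases. Note that $r\geq m+1$, and that no $m+1$ of the $P_i$ have a common point.

Suppose first that $s=0$. Lemma \ref{meet} gives $m\geq2n$. As $\kappa_0\leq2n$, we get $r>2n+1$.

Suppose now that $s>0$. Then $\kappa_0\leq n$ by Lemma \ref{positivepart}, and $m\geq n$ by Lemma \ref{meet}. Hence $r\geq m+2$. Assume that $m<2n$, and choose $m+2\leq2n+1$ of the $P_i$. At most one isotropic ray contains $n+1$ of them. So, after discarding a suitable one, we are left with $m+1$ divisors to which Lemma \ref{meet} applies. They have a common point, which is a contradiction. Therefore $m\geq2n$, and $r>m+m/n\geq2n+2$.
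\end{proof}

\section{Singular varieties and symmetric powers}
To prove Theorem \ref{thm:4} we construct two more Lorentzian structures.

A \emph{primitive symplectic variety} is a normal compact K\"ahler variety $Y$ with $H^1(Y,\mathscr O_Y)=0$, such that the holomorphic $2$-forms on its smooth locus are spanned by a symplectic form which extends to a resolution. Such a variety has rational singularities, so it is Cohen-Macaulay. We use the following results of Bakker and Lehn \cite[Sections 4--6]{BL}.
\begin{enumerate}
\item[(a)] $H^2(Y,\R)$ carries a form $q_Y$ of signature $(3,b_2(Y)-3)$ which satisfies the Fujiki relation, with a constant $c_Y>0$. If $Y$ is projective, $q_Y$ is positive on ample classes and has signature $(1,\rho(Y)-1)$ on $N^1(Y)_{\R}$.
\item[(b)] Small locally trivial deformations of $Y$ are primitive symplectic, and the period map identifies their base with an open subset of the quadric $\{q_Y=0\}\subset\mathbf P(H^2(Y,\C))$. A line bundle $L$ deforms along the hyperplane section $L^\perp$.
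\item[(c)] A primitive symplectic variety with a line bundle of positive square is projective.
\end{enumerate}

\begin{prop}\label{singular}
Let $Y$ be a projective primitive symplectic variety of dimension $2n$. Then $q_Y$ defines a Lorentzian structure on $Y$, with $V=N^1(Y)_{\R}$, $c=c_Y$ and $\cM$ the nef cone.
\end{prop}
\begin{proof}
Let $\cC$ be the component containing an ample class $H$. Property (L2) is the Fujiki relation. By continuity and homogeneity, it suffices to check (L1) for a line bundle $L$ with class in $\cC$. If $\rho(Y)=1$, then $L$ is ample. So we may assume that $\rho(Y)\geq2$, and hence that $b_2(Y)\geq4$.

By (b), the pair $(Y,L)$ has a locally trivial deformation $(Y_t,L_t)$ over a polydisc in the smooth quadric of $\mathbf P(L^\perp)$. This quadric has positive dimension, so no hyperplane of $\mathbf P(L^\perp)$ contains the polydisc. Thus, for very general $t$, the group $\mathrm{Pic}(Y_t)$ has rank one. By (c), one of $L_t$ and $-L_t$ is ample. By semicontinuity, for very general $t$ we also have $h^0(Y,jL)\geq h^0(Y_t,jL_t)$ for all $j\in\mathbf Z$. If $-L_t$ were ample, $-L$ would be big, whereas
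\[
L\cdot H^{2n-1}=c_Yq_Y(H)^{n-1}q_Y(L,H)>0.
\]
So $L_t$ is ample, and $\vol(L)\geq L_t^{2n}=L^{2n}=c_Yq_Y(L)^n$.
\end{proof}

Now let $\Sigma$ be a smooth projective surface, and let $\pi\colon\Sigma^n\to\Sigma^{(n)}$ be the quotient by the symmetric group. For a line bundle $A$ on $\Sigma$, the bundle $A^{\boxtimes n}$ descends to a line bundle $A^{(n)}$, and $H^0(\Sigma^{(n)},A^{(n)})=\mathrm{Sym}^nH^0(\Sigma,A)$. This gives an injective linear map $\alpha\mapsto\alpha^{(n)}$ between the N\'eron-Severi spaces. An effective divisor $C$ gives an effective divisor $C^{(n)}$, supported on the cycles which meet $C$.

\begin{prop}\label{symmetric}
On the image $V$ of $N^1(\Sigma)_{\R}$, the form $q(\alpha^{(n)})=\alpha^2$ defines a Lorentzian structure on $\Sigma^{(n)}$, with $c=(2n)!/(2^nn!)$ and $\cM$ the image of the nef cone.
\end{prop}
\begin{proof}
The signature is given by the Hodge index theorem. Counting dimensions of symmetric powers, we find $\vol(\alpha^{(n)})=c\,\vol(\alpha)^n$ for integral classes, and hence for all classes. A class $\alpha$ in the positive cone of $\Sigma$ is big, and its Zariski decomposition gives $\vol(\alpha)=P(\alpha)^2\geq\alpha^2$, with equality if $\alpha$ is nef.
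\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:4}}]
Item (1) follows from Propositions \ref{singular} and \ref{main}, with all weights equal to $1$.

For (2), replace each $C_i$ with a multiple of the positive part of its Zariski decomposition, extending $k$ if necessary. The new divisors are effective, big, nef and in general position, and their supports are contained in the old ones. For $I\subset\{1,\dots,r\}$, the preimage under $\pi$ of $\bigcap_{i\in I}C_i^{(n)}$ is the union, over all maps $\tau\colon I\to\{1,\dots,n\}$, of the products
\[
\prod_{j=1}^n\ \bigcap_{i\in\tau^{-1}(j)}C_i.
\]
Each product has codimension at least $\#I$, so the $C_i^{(n)}$ are in general position. The variety $\Sigma^{(n)}$ has quotient singularities, hence it is Cohen-Macaulay, and the $C_i^{(n)}$ intersect properly. By Propositions \ref{symmetric} and \ref{main}, their complement is quasi-hyperbolic. This complement is the $n$-th symmetric power of $\Sigma\setminus\bigcup_iC_i$.
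\end{proof}

\section{Examples}
We begin with a case of Theorem \ref{thm:1} which is not covered by the results recalled in the introduction.

\begin{ex}
Let $\Sigma$ be a K3 surface over a number field with $\rho(\Sigma)\geq5$, for instance the Fermat quartic, and let $X=\Sigma^{[2]}$ be its Hilbert square. Then $\rho(X)\geq6$. After a finite extension, choose six linearly independent very ample classes, and a general member $D_i$ of each. By Theorem \ref{thm:1}, $X\setminus\bigcup_iD_i$ is quasi-hyperbolic. Autissier's theorem would require eight divisors. Moreover, the $D_i$ are prime and have independent classes, so the complement has no non-constant morphism to a semiabelian variety.
\end{ex}

The next computation shows that the constant $1/(2n+2)$ in Proposition \ref{estimate} is optimal on IHS manifolds.

\begin{ex}
Let $n\geq2$, let $\Sigma$ be a K3 surface with $\mathrm{Pic}(\Sigma)=\mathbf ZH$ and $H^2=e=2n-2$, and let $X=\Sigma^{[n]}$. Then $\mathrm{Pic}(X)$ has the orthogonal basis $H,\delta$, where $2\delta$ is the Hilbert-Chow divisor, and $q_X(H)=-q_X(\delta)=e$. The cone $\cM_X$ is spanned by $H$ and by the effective isotropic class $F=H-\delta$ (see \cite[Proposition 13.1]{BM}). Take $L=H+sF$, with $s\geq0$ rational, so that $q_X(L)/q_X(L,F)=1+2s$. We have
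\[
q_X(P(L-tF))=\begin{cases}
e\,(1+2s-2t),&\text{if }0\leq t\leq s,\\
e\,(1+s-t)^2,&\text{if }s\leq t\leq s+1,
\end{cases}
\]
and $L-tF$ is not big for $t\geq s+1$. Therefore
\[
\beta(L,F)=\frac{1+2s}{2n+2}+\frac{1}{(2n+1)(2n+2)(1+2s)^n}.
\]
The first term is $b(L,F)$. The second comes from the negative part, and it tends to $0$ as $s\to\infty$.
\end{ex}

We now check that no other choice of $L$ on $X$ lowers the number of divisors in our argument.

\begin{ex}\label{ex:limit}
Let $L$ be any big $\Q$-divisor on $X$, let $D$ be a big effective divisor, and put $P=P(L)$. If $L-tD$ is pseudo-effective, with positive part $P_t$, then (\ref{CS}) gives
\[
\sqrt{q_X(P)q_X(P_t)}\leq q_X(P,P_t)\leq q_X(P,L-tD)=q_X(P)-t\,q_X(P,D).
\]
Integrating, we find $\beta(L,D)\,q_X(P,D)\leq q_X(P)/(2n+1)$. Hence, for $r\leq2n+1$ big effective divisors $D_i$, the class $\sum_i\beta(L,D_i)D_i-L$ pairs non-positively with $P$. It is therefore never big.
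\end{ex}

Finally, the irreducibility of the symplectic manifold cannot be dropped from our estimate.

\begin{ex}\label{ex:product}
On an IHS fourfold, Proposition \ref{estimate} and the Fujiki relation give $\beta(L,D)\geq L^4/(6\,L^3\cdot D)$, for $L$ ample and $D$ non-zero, effective and nef. Consider instead a product $Y=\Sigma_1\times\Sigma_2$ of projective K3 surfaces, where $\Sigma_1$ has an elliptic fibration with fibre $F$ and contains no $(-2)$-curve. Let $L=L_1\boxtimes L_2$ be ample, and put $D=F\times\Sigma_2$ and $a=(L_1\cdot F)/L_1^2$. Then $\vol(L-tD)/\vol(L)=\max\{1-2at,0\}$ and $L^4/(L^3\cdot D)=2/a$. Thus
\[
\beta(L,D)=\frac1{4a}=\frac{L^4}{8\,L^3\cdot D},
\]
which is exactly the general lower bound with constant $2d=8$.
\end{ex}

\end{document}
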